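\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{deftn}{Definition}
\newtheorem{corol}{Corollary}
\newcommand{\E}{\mathbb{E}}
\begin{document}

\title{Slotted ALOHA with Age-Dependent Access:\\ The Optimal Age and the Time to Reach It}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study slotted ALOHA with $n$ sources, each of which sets its transmission probability from its own Age of Information (AoI) and hears only its own acknowledgments. Threshold-ALOHA is such a policy, and its best average AoI is $1.4169n$. We construct a policy of the same kind whose average AoI is exactly $(n+1)/2$, the minimum over all scheduling policies. It reaches a round-robin schedule in $O(n\ln n)$ expected slots when the initial ages are at most $n\ln n$, and in $n^{1+o(1)}$ expected slots from every initial state. The time $O(n\ln n)$ was previously obtained using feedback broadcast in every slot and an initial state known to all sources. If the period of the schedule may exceed $n$ by a fixed factor $1+\epsilon$, we show that the best worst-case time is $\Theta(n\ln n/\ln\ln n)$. A small change to threshold-ALOHA attains this order, and the lower bound holds for every age-dependent policy.
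\end{abstract}

\begin{IEEEkeywords}
Slotted ALOHA, threshold-ALOHA, Age of Information, random access, self-stabilization
\end{IEEEkeywords}

\section{Introduction}
The Age of Information (AoI) of a flow is the time since its freshest delivered update was generated \cite{kaul}. When $n$ sources share a collision channel, a scheduler that serves them in turn attains an average AoI of $(n+1)/2$, and nothing does better. Slotted ALOHA attains about $en$ \cite{yates}.

Threshold-ALOHA, proposed in \cite{atabay}, keeps a source silent until its age reaches $\Gamma$ and then lets it transmit with probability $\tau$. Yavascan and Uysal \cite{yu} found that its optimal AoI scales as $1.4169n$, with $\Gamma\approx2.21n$ and $\tau\approx4.69/n$. The policy asks very little of a source, which stores one counter and listens only after its own attempts. However, its AoI is almost three times the minimum. It is also sensitive to the initial state: as noted in \cite{yu}, a large network that starts out congested may stay congested for an impractically long time.

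We keep the information structure of threshold-ALOHA and let the transmission probability be an arbitrary function of the age. We ask how low an AoI such policies can reach, and how quickly they can reach it from an arbitrary state.

\subsection{Main Contributions}
\begin{itemize}
\item We construct an age-dependent policy whose average AoI is exactly $(n+1)/2$, with throughput $1$, from every initial state. The expected time to reach round robin is $O(n\ln n)$ if the initial ages are at most $n\ln n$, and $ne^{O((\ln\ln n)^2)}$ in general (Theorem \ref{thm:exact}).
\item We show that threshold-ALOHA with added periodic attempts reaches a collision-free schedule of period $\lceil(1+\epsilon)n\rceil$ in $O(\epsilon^{-1}n\ln n/\ln\ln n)$ expected slots from every initial state (Theorem \ref{thm:fast}). In particular, an AoI of $(1/2+o(1))n$ can be reached in $o(n\ln n)$ slots.
\item We prove that every age-dependent policy has an initial state from which it needs $\Omega(n\ln n/\ln\ln n)$ slots just to deliver one update per source (Theorem \ref{thm:lower}). Hence Theorem \ref{thm:fast} has the optimal order for each fixed $\epsilon$. The two bounds of Theorem \ref{thm:exact} are optimal up to factors $O(\ln\ln n)$ and $n^{o(1)}$, respectively.
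\end{itemize}

\subsection{Related Work}
The SAT policy of \cite{chen} attains $en/2$ using collision feedback in every slot, and MiSTA \cite{mista} attains $0.9641n$ using mini-slots. The closest works to ours let the network lock into a collision-free schedule of some period $N$. They are summarized in Table \ref{tab:comp}.

\paragraph{\textbf{Comparison to SATA \cite{sata}}} SATA attains $(n+1)/2$ after an expected transient of at most about $2.18\,n\ln n$ slots. Every source receives one bit of feedback in every slot and must know the initial state of the network. It can then track which slots are taken and how many sources still contend. Theorem \ref{thm:exact} needs neither assumption, although its constants are much larger.

\paragraph{\textbf{Comparison to acknowledgment-based policies}} The 1-persistent policy of Dester, Souza and Cardieri \cite{1p} transmits with probability $1$ when the age equals the threshold, an idea that we adopt. It is age-dependent and has collision-free steady states, so the existence of such states is not new. The difficulty lies in reaching them: for $N=n=100$ the reported transient is about $10^{45}$ slots (see \cite{sata}). AFRA \cite{afra} adds two local variables and converges almost surely for $N>n$, with the analysis of the convergence time left open. Dester \cite{dester} studies a rule with a role flag and one attempt per period, and characterizes the tradeoff between acquisition time and the slack $N-n$. Our policies store nothing beyond the age, and Theorem \ref{thm:exact} gives near-linear time with no slack.

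\begin{table}[h]
\centering
\caption{Average AoI and expected time to reach a collision-free schedule}
\label{tab:comp}
\begin{tabular}{|l|l|l|l|}\hline
Policy & Information used & AoI & Time\\ \hline
Threshold-ALOHA \cite{yu} & own age & $1.4169n$ & not collision-free\\
1-persistent \cite{1p} & own age & $(N+1)/2$ & about $10^{45}$ at $N=n=100$\\
AFRA \cite{afra} & own age, two local variables & $(N+1)/2$, $N>n$ & finite\\
SATA \cite{sata} & all outcomes, initial state & $(n+1)/2$ & $O(n\ln n)$\\ \hline
Theorem \ref{thm:exact} & own age & $(n+1)/2$ & $O(n\ln n)$ if ages $\le n\ln n$; else $n^{1+o(1)}$\\
Theorem \ref{thm:fast}, fixed $\epsilon$ & own age & $(1+\epsilon)n/2+O(1)$ & $\Theta(n\ln n/\ln\ln n)$ in the worst case\\ \hline
\end{tabular}
\end{table}

\paragraph{\textbf{Ideas taken from other work}} Keeping a slot after a collision is known as stickiness in the literature on learning MAC protocols \cite{fang,barcelo}. Recovery through a network-wide reset is a standard device in self-stabilization \cite{arora}. Slowly increasing transmission probabilities were used for asynchronous contention resolution in \cite{demarco}. Cai et al.\ \cite{cai} proved that memoryless contention resolution with \emph{unknown} $n$ has expected latency $\Theta(n\ln n/\ln\ln n)$. This does not imply Theorem \ref{thm:lower}, since their model allows linear latency once $n$ is known \cite{demarco}. Our proof does borrow the method of \cite{demarco,cai}, in which random offsets sustain high contention and successes are shown to be too rare to relieve it.

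Section \ref{sec:model} describes the model. Section \ref{sec:exact} constructs and analyzes the age-optimal policy. Section \ref{sec:time} determines the optimal settling time, and Section \ref{sec:concl} states what remains open. The longer proofs are in the appendices.

\section{System Model}\label{sec:model}
We use the generate-at-will model of \cite{yu}. There are $n$ sources and slots $t=0,1,\dots$. A source \emph{succeeds} in a slot if it is the only one to transmit, and it then receives an acknowledgment. Its age obeys
\begin{equation}
A_i[t+1]=\begin{cases}1,&\text{source $i$ succeeds in slot $t$},\\ A_i[t]+1,&\text{otherwise.}\end{cases}
\end{equation}
The state of the network is the vector of ages. The initial ages are arbitrary positive integers, and each source knows only its own. The average AoI of source $i$ is $\Delta_i=\lim_{h\to\infty}\frac1h\sum_{t<h}A_i[t]$.

Throughout, $n$ is sufficiently large, and we write
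\[
\ell=\ln n,\qquad L=\ln\ln n .
\]
Implied constants are absolute unless stated otherwise, and $o(1)$ terms are uniform in the initial state.

\section{Problem Definition and Analysis}\label{sec:exact}
An \emph{age-dependent policy} is a function $p:\{1,2,\dots\}\to[0,1]$, which may depend on $n$. In slot $t$, source $i$ transmits with probability $p(A_i[t])$, independently of the other sources. Threshold-ALOHA is the case $p(a)=\tau\mathbf 1\{a\ge\Gamma\}$.

\begin{deftn}
A policy has \emph{period} $N\ge n$ if $p(a)=0$ for $a<N$ and $p(N)=1$. Under such a policy, the network is \emph{settled} when the ages are distinct and at most $N$. The \emph{settling time} $T$ is the first time at which this holds.
\end{deftn}

The following facts are standard.
\begin{prop}\label{prop:basic}
Under any scheduling policy, $\frac1n\sum_iA_i[t]\ge(n+1)/2$ for $t\ge n$. Under a policy of period $N$, if $T<\infty$, then $\Delta_i=(N+1)/2$ for all $i$ and the throughput is $n/N$.
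\end{prop}
\begin{proof}
If $A_i[t]=a\le t$, then $i$ succeeded in slot $t-a$. So for $t\ge n$ no age in $\{1,\dots,n\}$ occurs twice, which gives the first claim. In a settled network only a source of age $N$ transmits, so every age cycles through $1,\dots,N$.
\end{proof}

It is therefore enough to find a policy of period $n$ that settles quickly. A \emph{frame} is any set of $N$ consecutive slots. The \emph{phase} of slot $t$ is $t\bmod N$, and the phase of source $i$ is $(t-A_i[t])\bmod N$. The age of a source is a multiple of $N$ exactly in the slots of its phase. Its phase changes only when it succeeds, and then becomes the phase of that slot.

We use two elementary estimates. First, suppose a source succeeds with conditional probability at least $s$ in certain slots that can be recognized from the past. Then it fails in the first $m$ of them with probability at most $e^{-sm}$. Second, if finitely many adapted variables $X_j\in[0,b]$ have conditional means $m_j$, then
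\begin{equation}\label{eq:conc}
\Pr\Big(\sum X_j\ge2\sum m_j+x\Big)\le e^{-x/b},\qquad
\Pr\Big(\sum X_j\le\tfrac12\sum m_j-x\Big)\le e^{-x/b}.
\end{equation}
Indeed, $e^y\le1+2y$ and $e^{-y}\le1-y/2$ on $[0,1]$, so $\exp(\sum(X_j-2m_j)/b)$ and $\exp(\sum(m_j/2-X_j)/b)$ are supermartingales.

\subsection{Reset-ALOHA}
In the rest of this section $N=n$. Let $K=\lceil600\ell\rceil$ and $H=50\ln K$. Let $d(a)$ be the distance from $a$ to the nearest multiple of $n$, and let $D(a)$ be the distance from $a$ to the nearest \emph{positive} multiple of $K^2n$. Put
\begin{equation}
q(a)=\min\Big\{\frac{e^{(a-14Kn)/(512n)}}{16n},\ \ell^{-1/2}\Big\},\qquad
g(a)=e^{-D(a)/(Kn)},\qquad w(a)=Hg(a)e^{-d(a)} .
\end{equation}
\textbf{Reset-ALOHA} is the following policy of period $n$. The role of a source is only a name for the range in which its age lies.
\[
\begin{array}{|l|l|l|}\hline
\text{Role}&\text{Age}&p(a)\\ \hline
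\text{holder}&a\le Kn&1\text{ if }n\text{ divides }a,\text{ and }0\text{ otherwise}\\
\text{jammer}&Kn<a\le10Kn&1\\
\text{sleeper}&10Kn<a\le14Kn&0\\
\text{searcher}&14Kn<a\le20Kn&q(a)\\
\text{straggler}&a>20Kn&1-e^{-1/n-w(a)}\\ \hline
\end{array}
\]

A holder keeps its phase until it has failed $K$ times in a row. A lone jammer then takes the next free slot. Two jammers block the whole channel, which drives all holders through the jamming range and into sleep. While they sleep, stragglers find room to succeed. The sleepers return as searchers and fill the remaining phases with slowly rising probabilities.

Stragglers transmit rarely on average, since otherwise a network full of them would stay blocked. Yet a few stragglers must be able to disturb an almost full schedule. The pulse $w$ does this by concentrating their attempts on a few adjacent phases, so that two neighboring holders can become jammers together.

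Call a slot \emph{vacant} if no holder transmits in it. Define
\[
W[t]=\sum_{j\text{ straggler}}w(A_j[t]),\qquad
\Lambda[t]=\sum_{j\text{ straggler}}\big(\tfrac1n+w(A_j[t])\big)\le W[t]+1 .
\]
No straggler transmits with probability $e^{-\Lambda}$. Straggler $j$ is the only straggler to transmit with probability
\begin{equation}\label{eq:alone}
\big(e^{1/n+w(A_j)}-1\big)e^{-\Lambda}\ \ge\ \big(\tfrac1n+w(A_j)\big)e^{-\Lambda}.
\end{equation}
A time interval is \emph{$\theta$-calm} if, on every trajectory, each frame in it has at most $\theta n$ slots with $\Lambda>2$. The number of such slots in a frame is at most the sum of $W$ over the frame. Since $e^{-d(a)}$ sums to less than $3$ over $n$ consecutive ages, each source contributes to this sum at most $3H$ times its largest value of $g$ in the frame.

\subsection{Alarms and Restarts}
Call a state \emph{consistent} if the holders have distinct phases and $A_j-A_i\notin(Kn,10Kn]$ whenever $i$ is not a straggler.

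\begin{lemma}\label{lem:cons}
The state is consistent at all times $t\ge20Kn$. If the initial ages are at most $Kn$, it is consistent at all times $t\ge Kn$. A frame that starts in a consistent state with $m$ holders has exactly $n-m$ vacant slots.
\end{lemma}
\begin{proof}
Suppose that $i$ has succeeded at least once, and that $A_j\ge A_i$ for some $j\ne i$. Then $A_j>A_i$, and at the last success of $i$ source $j$ had age $A_j-A_i$ and was silent. Hence $p(A_j-A_i)<1$. This excludes the differences $n,2n,\dots,Kn$ and those in $(Kn,10Kn]$.

Every holder has succeeded if $t\ge Kn$, and every non-straggler has succeeded if $t\ge20Kn$. If the initial ages are at most $Kn$ and $i$ has never succeeded, then $A_j-A_i<Kn$. This proves the first two claims.

Each of the $m$ holders makes exactly one attempt as a holder in the frame, in its own phase. A source that succeeds is silent for the rest of the frame. This proves the last claim.
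\end{proof}

From now on we consider only times covered by Lemma \ref{lem:cons}. An \emph{alarm} occurs when some source has age $10Kn+1$. A \emph{restart} is a state in which every source is a straggler or a sleeper of age at most $12Kn+1$, except possibly one source of age $1$.

\begin{lemma}\label{lem:alarm}
\begin{enumerate}[(i)]
\item If there are at least two jammers, an alarm occurs within $9K$ frames.
\item If an alarm occurs when there are $b$ non-stragglers, then a restart with $b$ non-stragglers, and so at least $b-1$ sleepers, occurs within $K$ frames.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) No source can succeed before the oldest jammer leaves the jamming range.

(ii) The age of any non-straggler differs from $10Kn+1$ by at most $10Kn$. By consistency it differs by at most $Kn$, so it lies in $[9Kn+1,11Kn+1]$. While jammers remain, only the last of them can succeed. Hence the first state without jammers occurs within $Kn$ slots, and it is a restart.
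\end{proof}

\begin{lemma}\label{lem:search}
Suppose a restart has at least $n/4$ sleepers and the next $K$ frames are $\frac18$-calm. Then the network settles within $6K+1$ frames with probability $1-e^{-\Omega(\sqrt\ell)}$.
\end{lemma}
\begin{proof}
See Appendix \ref{app:search}.
\end{proof}

\subsection{Removing the Stragglers}
The next lemma reduces the number of stragglers to $o(n)$.

\begin{lemma}\label{lem:calm}
\begin{enumerate}[(i)]
\item From any state, a $K^{-1/2}$-calm interval of $50K$ frames begins within $K^2$ frames, at a time determined by that state.
\item Consider $K$ frames that are $K^{-1/2}$-calm. The probability that they contain no searcher and never two jammers at once, and yet end with more than $nK^{-1/4}$ stragglers, is $O(K^{-1/2})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $a_i$ be the current ages. For each $i$,
\[
\sum_{0\le j\le K^2/4}g(a_i+jn)\le\frac{2}{1-e^{-1/K}}\le3K .
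\]
So some $j\le K^2/4$ has $\sum_ig(a_i+jn)\le12n/K$. Consider the $50K$ frames that begin $jn$ slots from now. During them, a source that has not succeeded in the meantime has $g\le e^{50}g(a_i+jn)$. Any other source has age at most $K^2n/2$, and so has $g\le e^{-K/2}$. The sum of $W$ over any frame is thus $O(Hn/K)$, which is less than $nK^{-1/2}$.

(ii) Put $\theta=K^{-1/4}$. On the event in question no stragglers are created, so there are more than $\theta n$ throughout. Each frame then has at least $\theta n/2$ vacant slots with $\Lambda\le2$. Such a slot carries a success with conditional probability at least $\theta e^{-2}$: the jammer, if there is one, succeeds with probability $e^{-\Lambda}$, and otherwise \eqref{eq:alone} applies. So on this event the conditional success probabilities of the vacant slots sum to at least $n\sqrt K/(2e^2)$.

On the other hand, a source that succeeds remains a holder for $K$ frames, so it wins at most one vacant slot. The expectation of the sum is therefore at most $n$, and Markov's inequality gives the claim.
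\end{proof}

Call a consistent state \emph{regular} if it has no sleepers, no searchers and at most one jammer. The network can leave the regular states only by acquiring a second jammer or through an alarm. The next lemma shows that stragglers cannot go unnoticed for long, wherever their phases and the vacant slots lie.

\begin{lemma}\label{lem:trigger}
There is $Q=e^{O(L^2)}$ such that, from any regular state, with probability at least $1-1/n$ the network settles or leaves the regular states within $Q$ frames.
\end{lemma}
\begin{proof}
See Appendix \ref{app:trigger}.
\end{proof}

\subsection{Optimal Average AoI}
\begin{theorem}\label{thm:exact}
Under reset-ALOHA, from every initial state, almost surely the throughput is $1$ and
\[
\Delta_i=\frac{n+1}{2}\qquad\text{for all }i .
\]
Moreover,
\begin{enumerate}[(i)]
\item $\E[T]\le n\,e^{O((\ln\ln n)^2)}$ from every initial state;
\item $\E[T]=O(n\ln n)$ if all initial ages are at most $n\ln n$.
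\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:basic} it suffices to prove (i) and (ii).

(i) Call a regular state \emph{ready} if it has at most $nK^{-1/4}$ stragglers. From a ready state, Lemmas \ref{lem:trigger} and \ref{lem:alarm} show that, with probability $1-o(1)$, the network settles or reaches a restart within $Q+10K$ frames. No stragglers are created on the way, or in the $K$ frames after the restart. Those frames are therefore $\frac18$-calm, because $3HK^{-1/4}\le\frac18$. By Lemma \ref{lem:search}, the network settles within $Q+17K$ frames of a ready state with probability $1-o(1)$.

Now start from any state. After $20K$ frames it is consistent, and the calm interval of Lemma \ref{lem:calm}(i) begins within $K^2$ further frames. We use the following observation twice.
\begin{quote}
If $t$ is a stopping time in the first $30K$ frames of the calm interval, then with probability $1-o(1)$ the interval $[t,t+20Kn]$ contains an alarm or a ready state.
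\end{quote}
Indeed, suppose it contains no alarm. Then there are no sleepers or searchers during $[t+10Kn,t+20Kn]$. By Lemma \ref{lem:alarm}(i), there are never two jammers during $[t,t+11Kn]$. So the states in $[t+10Kn,t+11Kn]$ are regular, and the last of them is ready outside the event of Lemma \ref{lem:calm}(ii).

Apply the observation at the start of the calm interval. Ready states have been dealt with, so suppose an alarm comes first. A restart follows within $K$ frames. If it has at least $n/4$ sleepers, Lemma \ref{lem:search} applies.

Otherwise, note that the next $K$ frames have no jammers or searchers. By Lemma \ref{lem:calm}(ii), with probability $1-o(1)$ they end with at least $n/2$ sources that are holders or jammers. These sources remain holders or jammers until the next alarm. Apply the observation again. We obtain a ready state, or an alarm followed by a restart with at least $n/4$ sleepers. This restart lies in the first $43K$ frames of the calm interval, so Lemma \ref{lem:search} applies.

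Thus, from every state, the network settles within $Q'=Q+2K^2$ frames with probability at least $1/2$. By the Markov property,
\begin{equation}\label{eq:tail}
\Pr(T>mQ'n)\le2^{-m},\qquad m=1,2,\dots,
\end{equation}
which proves (i).

(ii) At time $Kn$ the state is consistent and every source is a holder or a jammer. If there is no jammer, every holder succeeds in the next frame and the network settles. If there is one jammer, it takes the single vacant slot of the next frame, unless a second jammer appears first. If there are ever two jammers, Lemma \ref{lem:alarm} gives a restart without stragglers, and Lemma \ref{lem:search} applies. Hence
\begin{equation}\label{eq:whp}
\Pr(T>18Kn)\le e^{-\Omega(\sqrt\ell)} .
\end{equation}
By (i), the exceptional event contributes at most $ne^{O(L^2)-\Omega(\sqrt\ell)}=o(n)$ to $\E[T]$.
\end{proof}

\begin{corol}
If the initial ages are at most $n\ln n$, then for every horizon $h$ reset-ALOHA satisfies
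\[
\frac1{hn}\sum_{t<h}\sum_{i}\E A_i[t]\le\frac{n+1}2+O\Big(\frac{n^2\ln^2n}{h}\Big).
\]
\end{corol}
\begin{proof}
The mean age is at most $n\ell+T$ before time $T$, and equals $(n+1)/2$ afterwards. By \eqref{eq:tail}, \eqref{eq:whp} and the Markov property, $\E[T^2]=O(n^2\ell^2)$.
\end{proof}

\section{The Optimal Settling Time}\label{sec:time}
\subsection{Persistent Threshold-ALOHA}
A little slack in the period makes resets unnecessary. For $\ell^{-1/4}\le\epsilon\le1$, put
\[
N=\lceil(1+\epsilon)n\rceil,\qquad M=\lceil4\ell/L\rceil,\qquad\Gamma=MN,\qquad\tau=\frac{L}{4n}.
\]
\textbf{Persistent threshold-ALOHA} is the policy
\begin{equation}
p(a)=\begin{cases}1,&N\text{ divides }a,\\ \tau,&a>\Gamma\text{ and }N\text{ does not divide }a,\\0,&\text{otherwise.}\end{cases}
\end{equation}

\begin{theorem}\label{thm:fast}
Under persistent threshold-ALOHA, from every initial state, almost surely $\Delta_i=(N+1)/2$ for all $i$, and
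\[
\E[T]\le\frac{60}{\epsilon}\cdot\frac{n\ln n}{\ln\ln n}.
\]
\end{theorem}
\begin{proof}
See Appendix \ref{app:fast}.
\end{proof}

\subsection{A Lower Bound for All Age-Dependent Policies}
Sources of equal age need on the order of $\ln n$ expected attempts each before all of them are separated. If the ages are spread out instead, making that many attempts within $t$ slots puts about $n\ln n/t$ transmissions in each slot. Once this is a large multiple of $\ln\ln n$, too few slots carry a success. The next theorem makes this conflict precise.

\begin{theorem}\label{thm:lower}
Let $T_0=\lfloor n\ln n/(20\ln\ln n)\rfloor$. For every age-dependent policy there is an initial state, with all ages at most $3T_0$, from which with probability $1-o(1)$ some source has no success in the first $T_0$ slots. The $o(1)$ term does not depend on the policy.
\end{theorem}
\begin{proof}
See Appendix \ref{app:lower}.
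\end{proof}

Every source succeeds within $N$ slots after settling. Theorems \ref{thm:fast} and \ref{thm:lower} therefore give the following.
\begin{corol}
Fix $\epsilon\in(0,1]$. Over all policies $p$ of period $\lceil(1+\epsilon)n\rceil$,
\[
\inf_p\ \sup_{\text{initial states}}\E[T]=\Theta\Big(\frac{n\ln n}{\ln\ln n}\Big),
\]
where the constant in the upper bound depends on $\epsilon$.
\end{corol}

\section{Conclusion and Future Directions}\label{sec:concl}
With the memory and feedback of threshold-ALOHA, the average AoI can be lowered from $1.4169n$ to the minimum $(n+1)/2$, and the minimum can be reached in near-linear time from every initial state. For any fixed relative slack in the period, the best worst-case settling time is of order $n\ln n/\ln\ln n$.

We have not determined the optimal settling time for period exactly $n$. Our bounds place it between $\Omega(n\ln n/\ln\ln n)$ and $ne^{O((\ln\ln n)^2)}$, with the upper bound $O(n\ln n)$ for initial ages at most $n\ln n$. The results are asymptotic, and the constants in reset-ALOHA are far too large for it to be used as it stands. It also needs the exact value of $n$ and a channel that loses packets only through collisions. The best AoI of age-dependent policies on a lossy channel is a natural next question.

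\appendices
\section{Proof of Lemma \ref{lem:search}}\label{app:search}
Count time from the restart.

\emph{The first $K$ frames.} There are no jammers or searchers in these frames. Each frame has at least $n/4$ vacant slots, of which at least $n/8$ have $\Lambda\le2$. By \eqref{eq:alone}, a given straggler succeeds in such a slot with probability at least $e^{-2}/n$. So it is still a straggler after $K-1$ frames with probability at most $e^{-(K-1)/(8e^2)}\le n^{-2}$. If no straggler remains, every holder succeeds in the $K$th frame. Hence, with probability at least $1-1/n$, at time $Kn$ each source is a sleeper or a holder of age at most $n$. Assume this from now on.

\emph{The next $5K$ frames.} Call sleepers and searchers \emph{pending}. Their ages at time $0$ lay in $(10Kn,12Kn+1]$. So none becomes a straggler by time $6Kn$, and from time $5Kn$ on each transmits with probability $\ell^{-1/2}$.

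At the start of each frame, give a sleeper the weight $u_i=1/(16n)$ and a searcher the weight $u_i=q(A_i)$. Keep the weights fixed during the frame, and let $\Phi$ be the total weight of the sources still pending. Initially $\Phi\le1/16$. During a frame, a pending source transmits with probability at most $e^{1/512}u_i$, and its next weight obeys the same bound. A source that began the frame as a searcher transmits with probability at least $u_i$ until it succeeds.

Stop the process if a jammer appears or a frame starts with $\Phi>1/4$. Before this, the transmission probabilities of the pending sources sum to at most $1/2$ in every slot. Each attempt of a holder therefore fails with conditional probability at most $1/2$. A jammer appears only after $K$ consecutive failures, which has probability at most $5Kn2^{-K}$ in total.

Consider a frame that starts with $k\ge1$ pending sources and $\Phi\le1/4$. It has $k$ vacant slots. Suppose $\Phi>1/8$ in one of them. Then the remaining sources that began the frame as searchers have total weight at least $1/16$, and each succeeds with probability at least $u_i/2$. By the Cauchy--Schwarz inequality, the expected decrease of $\Phi$ in this slot is at least
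\[
\frac12\sum u_i^2\ge\frac1{2k}\cdot\frac1{16^2}=\frac1{512k}.
\]
So if $\Phi$ stays above $1/8$, the expected decreases in the frame sum to at least $1/512$. Each decrease is at most $\ell^{-1/2}$. Apply \eqref{eq:conc} with $x=1/2048$. Except with probability $e^{-\sqrt\ell/2048}$, a frame that is completed ends with
\[
\Phi\le\max\Big\{\frac18,\ \frac14-\frac1{2048}\Big\}=\frac14\Big(1-\frac1{512}\Big).
\]
The next frame then starts with $\Phi\le1/4$. Hence the process is stopped by time $6Kn$ with probability $e^{-\Omega(\sqrt\ell)}$.

If it has not stopped at time $5Kn$, at most $\sqrt\ell/4$ sources are pending. Each of them has a vacant slot in every frame, in which it succeeds with probability at least $\ell^{-1/2}/2$. So the probability of reaching time $6Kn$ unstopped with a pending source is at most $\sqrt\ell\,e^{-300\sqrt\ell}$. Otherwise all sources are holders with distinct phases, and the network settles in one more frame. \qed

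\section{Proof of Lemma \ref{lem:trigger}}\label{app:trigger}
No stragglers are created while the state is regular. If there are none, the network settles or leaves the regular states within two frames: a jammer takes the one vacant slot, and then all $n$ holders succeed.

Fix a straggler $i$. \emph{Stop} the process as soon as $i$ succeeds or the state is not regular. Put $R=4000H\ln K=O(L^2)$. We show that, from any regular state, the process stops within $2K^2$ frames with probability at least $\pi=e^{-80R}$. Repeating this $\lceil2\ell/\pi\rceil$ times and taking a union bound over $i$ proves the lemma. All statements below concern trajectories that have not yet stopped.

\emph{Choice of a slot.} Within $K^2$ frames the age of $i$ is a multiple of $K^2n$, and then $w(A_i)=H$. If $W\le R$ in this slot, call the slot $t_0$. This is the \emph{light case}. In the \emph{heavy case} $W>R$, and we let $t_0$ be the first later slot with $W\le R$. It comes within one frame, because $W$ sums to at most $3Hn$ over a frame. Consecutive values of $w$ differ by a factor of at most $3$, and at most one straggler leaves per slot. So in the heavy case $W[t_0]\ge(R-H)/3\ge R/4$.

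Give each straggler $j$ the fixed weight $w(A_j[t_0])\le H$, and let $U$ be the total weight of the sources that are still stragglers. In the light case $U\ge H$ until the process stops. Put $t_m=t_0+mn$. For $0\le m\le2K$, both $w(a+mn)$ and $w(a+mn+1)$ are within a factor $3e^2<25$ of $w(a)$. Hence
\begin{equation}\label{eq:load}
U/25\le\Lambda\le26R\qquad\text{in slots $t_m$ and $t_m+1$, for $0\le m\le2K$.}
\end{equation}
If $U\ge H$, then $\Lambda\ge2\ln K$ in such a slot. If in addition at most one holder or jammer transmits, then by \eqref{eq:alone} the slot carries a success with probability at least $e^{-26R}$.

\emph{Claim.} Consider an interval of at most $Kn$ slots between two stopping times after $t_0$, which starts with $U=u\ge R/20$. Given the past, with probability at least $0.3$ the process stops in the interval or ends it with $U\ge u/2$.

To prove this, let each straggler transmit when either of two independent coins comes up. The \emph{uniform coin} has probability $1-e^{-1/n}$, and the \emph{pulse coin} has probability $1-e^{-w(a)}$. Let $\gamma$ be the probability of stopping in the interval.

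In any slot, all stragglers have the same conditional probability of succeeding through the uniform coin alone. It equals $e^{1/n}-1$ times the probability that the slot is idle. A success of $i$ stops the process, so the expected weight lost through such successes is at most $u\gamma$.

Now consider successes in which the pulse coin comes up. Fix a phase $z$ at cyclic distance $r$ from the phase of $t_0$. At most one straggler succeeds in phase $z$ during the interval, since the winner holds that phase for $K$ frames. A straggler whose phase is at distance at least $r/2$ from that of $t_0$ has weight at most $He^{-r/2}$. Any other straggler is at distance at least $r/2$ from $z$, so its pulse coin comes up in a slot of phase $z$ with probability at most $KHe^{-r/2}$. Since $u\le R\le K$, the expected weight lost in phase $z$ is at most $H\min\{1,2K^2e^{-r/2}\}$. Summing over $z$ gives at most $9H\ln K\le u/20$.

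By Markov's inequality, the probability of losing more than $u/2$ without stopping is at most $\min\{1-\gamma,\ 0.1+2\gamma\}\le0.7$. This proves the claim.

We now force two jammers in four steps. Each probability is conditional on the previous steps, and stopping counts as a favorable outcome. The claim is needed only in the heavy case.

\emph{Step 1.} With probability at least $e^{-26R}$, a holder has the phase of $t_0$ after slot $t_0$. Indeed, if at most one holder or jammer transmits in $t_0$, any success will do. If both a holder and a jammer transmit, the holder keeps its role or the process stops. In the heavy case we now have $U\ge R/4-H\ge R/5$.

\emph{Step 2.} Wait for the first $m\ge1$ such that slot $t_m$ has no jammer. In the earlier slots $t_1,t_2,\dots$ the holder collides with a jammer. If this happens when its age is $Kn$, the process stops. So we may assume that $m\le K$ and that the holder still has its role in slot $t_m$. In the heavy case, the claim gives $U\ge R/10$ at $t_m$ with probability at least $0.3$.

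\emph{Step 3.} The holder succeeds in slot $t_m$ with probability at least $e^{-26R}$. It was the only source that could have become a jammer in slot $t_m+1$. So that slot has no jammer, and it carries a success with probability at least $e^{-26R}$. In the heavy case we now have $U\ge R/10-H\ge R/20$.

\emph{Step 4.} Consider the next $Kn$ slots. By the claim, $U$ stays at least $H$ with probability at least $0.3$. While it does, \eqref{eq:load} shows that each of the next $K$ attempts of either winner meets no straggler with probability at most $K^{-2}$. So, with probability at least $0.3-2/K\ge1/4$, both winners fail $K$ times. The first is then a jammer in slot $t_{m+K}+1$, where it collides with the second. In the next slot both are jammers, and the process stops.

All this takes at most $K^2+2K+2\le2K^2$ frames and has probability at least $0.075\,e^{-78R}\ge\pi$. \qed

\section{Proof of Theorem \ref{thm:fast}}\label{app:fast}
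Divide time into frames numbered $0,1,\dots$, and put $F=\lceil16\ell/(\epsilon L)\rceil$. Call a source \emph{active} if its age exceeds $\Gamma$, and \emph{placed} once it has succeeded. From frame $M$ on, every unplaced source is active.

Every source transmits in all slots of its own phase, so a placed source never shares its phase with another source. Call a slot \emph{free} if no age in it is a multiple of $N$. Each source has such an age at most once per frame. So every frame has at least $N-n\ge\epsilon n$ free slots.

\emph{Few sources remain active.} In any slot, the probability that no source makes a random attempt is at least $(1-\tau)^n\ge\ell^{-1/2}$. Consider a frame numbered $M$ or higher, and condition on the past. A placed source succeeds in it with probability at least $\ell^{-1/2}$. An unplaced source succeeds with probability at least
\[
1-\exp(-\epsilon n\tau\ell^{-1/2})\ge\epsilon\ell^{-1/2}\ge\ell^{-3/4}.
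\]
A source that is active during frame $f$ has had no success in frames $f-M+1,\dots,f-1$. For $f\ge2M$, this has probability at most $\exp(-(M-1)\ell^{-3/4})\le\exp(-\ell^{1/4}/L)$.

Let $G$ be the event that at most $n/\ell$ sources are active in each slot of frames $2M,\dots,3M+F$. There are fewer than $\ell^2$ such frames. By Markov's inequality, $\Pr(G^c)\le\ell^3\exp(-\ell^{1/4}/L)=o(1)$.

\emph{All sources are placed.} In a slot with at most $n/\ell$ active sources, a random attempt occurs with probability at most $L/(4\ell)\le\ell^{-1/2}$. If the slot is free, a given unplaced source succeeds with probability at least $\tau/2$. So the probability that $G$ holds and some source is unplaced at the start of frame $2M+F$ is at most $n\exp(-F\epsilon n\tau/2)\le1/n$.

\emph{Random attempts cease.} Suppose all sources are placed by that time. A source that is active in frame $3M+F$ has failed in its own phase in each of the preceding $M-1$ frames. The probability that $G$ holds and this happens to some source is at most $n\ell^{-(M-1)/2}\le\sqrt\ell/n$. If no source is active in frame $3M+F$, every source succeeds in it and the network settles.

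Thus $T\le(3M+F+1)N\le(56+o(1))n\ell/(\epsilon L)$ with probability $1-o(1)$, from every state. The Markov property gives the bound on $\E[T]$, and Proposition \ref{prop:basic} gives $\Delta_i$. \qed

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}
Put $\eta=n^{-1/10}$ and $\tilde p(a)=p(a)\mathbf 1\{p(a)\le\eta\}$. Given initial ages $a_i$, draw independent coins $\xi_{i,t}\in\{0,1\}$ with means $p(a_i+t)$, for $0\le t<T_0$. Until its first success, source $i$ transmits in slot $t$ exactly when $\xi_{i,t}=1$. By averaging, it is enough to exhibit a random initial state with the required property.

\textbf{Case 1: $\sum_{t<T_0}\tilde p(a+t)\le\ell/2$ for some $a\le3T_0$.} Start all sources at age $a$. Let $Z$ be the set of sources whose coins are $0$ in every slot with $p(a+t)\le\eta$. Each source lies in $Z$ independently with probability at least $e^{-0.6\ell}$. So $|Z|\ge n^{1/3}$ with probability $1-o(1)$.

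Given such a set $Z$, in any other slot the probability that fewer than two of its coins equal $1$ is at most $(n+1)(1-\eta)^{|Z|-1}=o(1/T_0)$. So with probability $1-o(1)$, in every slot either none or at least two of the coins of $Z$ equal $1$. By induction on $t$, no member of $Z$ succeeds.

\textbf{Case 2: $\sum_{a=T_0}^{3T_0}p(a)\ge\ell^2$.} Choose the ages independently and uniformly from $\{1,\dots,3T_0\}$. For each $t<T_0$, the coins $\xi_{1,t},\dots,\xi_{n,t}$ are then independent, with a common mean of at least $\ell^2/(3T_0)\ge6\ell L/n$. Exactly one of them equals $1$ with probability at most $n^{-2}$. So with probability $1-o(1)$ no source succeeds at all.

\textbf{Case 3: neither of the above.} Choose the ages independently and uniformly from $\{T_0+1,\dots,2T_0\}$, and put $V_s=\sum_i\tilde p(a_i+s)$ for $0\le s<T_0$. Since Case 1 fails, $\E V_s\ge n\ell/(2T_0)\ge10L$. By \eqref{eq:conc}, with probability at least $1-T_0e^{-L/\eta}>0$ we have $V_s\ge4L$ for all $s$. Fix ages with this property.

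Let $Y_s(t)$ be the part of $V_s$ contributed by sources that succeed before slot $t$. Let $\sigma$ be the first $t<T_0$ with $Y_t(t)>V_t/4$, and put $\sigma=T_0$ if there is none. In a slot $t<\sigma$, the sources without a success have total $\tilde p$ at least $3L$. So source $i$ has its first success in that slot with conditional probability at most
\[
p(a_i+t)\,e^{-3L+\eta}\le2\ell^{-3}p(a_i+t).
\]
Since Case 2 fails, these bounds sum over $t$ to at most $2/\ell$.

For fixed $s$, the increments of $Y_s(\min\{t,\sigma\})$ therefore lie in $[0,\eta]$, and their conditional means sum to at most $2V_s/\ell$. Applying \eqref{eq:conc} with $x=V_s/8$ gives
\[
\Pr\big(Y_s(\sigma)>V_s/4\big)\le e^{-L/(2\eta)}.
\]
A union bound over $s$ shows that $\sigma=T_0$ with probability $1-o(1)$. Finally, source $1$ succeeds before $\sigma$ with probability at most $2/\ell$. So it has no success in the first $T_0$ slots with probability $1-o(1)$. \qed

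\begin{thebibliography}{99}
\bibitem{kaul} S. Kaul, R. Yates and M. Gruteser, ``Real-time status: How often should one update?'' in \emph{Proc. IEEE INFOCOM}, 2012.
\bibitem{yates} R. D. Yates and S. K. Kaul, ``Status updates over unreliable multiaccess channels,'' in \emph{Proc. IEEE ISIT}, 2017, pp. 331--335.
\bibitem{atabay} D. C. Atabay, E. Uysal and O. Kaya, ``Improving age of information in random access channels,'' in \emph{Proc. IEEE INFOCOM Workshops}, 2020.
\bibitem{yu} O. T. Yavascan and E. Uysal, ``Analysis of slotted ALOHA with an age threshold,'' \emph{IEEE J. Sel. Areas Commun.}, vol. 39, no. 5, pp. 1456--1470, 2021; arXiv:2007.09197.
\bibitem{chen} X. Chen, K. Gatsis, H. Hassani and S. Saeedi Bidokhti, ``Age of information in random access channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 68, no. 10, pp. 6548--6568, 2022.
\bibitem{mista} M. Ahmetoglu, O. T. Yavascan and E. Uysal, ``MiSTA: An age-optimized slotted ALOHA protocol,'' \emph{IEEE Internet Things J.}, vol. 9, no. 17, pp. 15484--15496, 2022.
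\bibitem{sata} A. Topbas, A. Li and E. T. Ceran, ``Self-adaptive threshold ALOHA,'' arXiv:2609.14800, 2026.
\bibitem{1p} P. S. Dester, R. D. Souza and P. Cardieri, ``Analysis of the 1-persistent age threshold slotted ALOHA,'' \emph{IEEE Commun. Lett.}, vol. 30, pp. 1066--1070, 2026.
\bibitem{afra} J. Tan and F. Liu, ``AFRA: Age-threshold frame-based random access for timely communication in multi-agent systems,'' arXiv:2610.32785, 2026.
\bibitem{dester} P. S. Dester, ``Collision-free schedule acquisition through slotted ALOHA: Scaling laws and fluctuations,'' arXiv:2609.09934, 2026.
\bibitem{fang} M. Fang, D. Malone, K. R. Duffy and D. J. Leith, ``Decentralised learning MACs for collision-free access in WLANs,'' arXiv:1009.4386, 2010.
\bibitem{barcelo} J. Barcelo et al., ``On the distributed construction of a collision-free schedule in WLANs,'' arXiv:1311.0787, 2013.
\bibitem{arora} A. Arora and M. Gouda, ``Distributed reset,'' \emph{IEEE Trans. Comput.}, vol. 43, no. 9, pp. 1026--1038, 1994.
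\bibitem{demarco} G. De Marco, D. R. Kowalski and G. Stachowiak, ``Time and energy efficient contention resolution in asynchronous shared channels,'' arXiv:2209.14140, 2022.
\bibitem{cai} Z. Cai, K. Chen, S. Du, T. Kopelowitz, S. Pettie and B. Plosk, ``Contention resolution, with and without a global clock,'' arXiv:2602.12070, 2026.
\end{thebibliography}
\end{document}
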